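\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title[A short proof of superconvergence]{A short proof of superconvergence for arbitrary triangular arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Ho, Wang, and Zhong showed that, in free limit theorems for arbitrary infinitesimal arrays, the densities converge with all their derivatives wherever the limit density is positive. We deduce their theorem from the Schwarz lemma, Rouch\'e's theorem, and the identity theorem on a half-disk, without using the boundary theory of freely infinitely divisible laws.
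\end{abstract}

\subjclass[2010]{46L54}
\keywords{free convolution, superconvergence, Schwarz lemma}

\maketitle

\section{Introduction}

Normalized sums of free, identically distributed random variables of finite variance tend in distribution to the semicircle law; this is the free central limit theorem, which originates in \cite{V}. Bercovici and Voiculescu \cite{BVsuper} found that much more happens for bounded summands. The sums eventually have densities, and these converge, with all their derivatives, on compact subsets of $(-2,2)$. This \emph{superconvergence} was later established for unbounded summands \cite{Wang}, for other limit laws \cite{K,BWZ}, and for products \cite{AWZ,BWZmul}, mostly for identically distributed variables. Bercovici, Ho, Wang, and Zhong \cite[Theorem 2.3]{BHWZ} proved it for every weakly convergent sequence $\nu_n\to\nu$ whose Voiculescu transforms are defined on arbitrarily large Stolz angles, and hence for all infinitesimal arrays. This note gives a simpler proof of that theorem.

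Let $F_n$ be the reciprocal Cauchy transform of $\nu_n$, and let $H_n$ be the analytic continuation of its inverse. The problem is to identify $F_n$, near a point of the real line, with a local inverse of $H_n$. In \cite{BHWZ} this is done by continuing the identity $F_n(H_n(w))=w$ up to the boundary of the region $\{\Im H_n>0\}$. That region moves with $n$, so its boundary must be located. The argument starts from the known description of the limit region as the set above a graph, proves a transversality estimate from the Nevanlinna representation, constructs an approximating graph for each $n$, and controls the sign of $\Im H_n$ on a rectangle joining this graph to a Stolz angle.

All of these steps can be omitted. Both $F_n$ and the local inverse of $H_n$ are analytic on a half-disk that does not depend on $n$. It is therefore enough to identify them on one small disk \emph{away from the real line}, and there weak convergence already tells us where the values of $F_n$ lie. This is Lemma \ref{lem:continuation}. Of the boundary behavior of the limit law we then need only a single cluster value, which Lemma \ref{lem:cluster} obtains from the Schwarz lemma.

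Several ingredients come from earlier work. We keep from \cite{BHWZ} the use of Vitali's theorem and of the contour integral for a local inverse. Local inversion was used in \cite[Lemma 2.7]{BWZ} for infinitely divisible $\nu_n$, where the identification problem does not arise, and the general plan of inverting a perturbed transform goes back to \cite{BVsuper}. The conclusion of Lemma \ref{lem:cluster} is essentially known, see \cite[Theorem 4.6]{BB} and \cite[Section 2]{BWZ}, and the idea of treating boundary values as fixed points is taken from Belinschi and Bercovici \cite{BB}.

The entire proof is in Section \ref{sec:add}. The last two sections, which are not needed for it, apply Lemma \ref{lem:continuation} to products.

\section{Superconvergence for additive convolution}\label{sec:add}

Write $\HH$ for the open upper half-plane and $\DD$ for the open unit disk. For a probability measure $\mu$ on $\RR$, $z\in\HH$, and $x\in\RR$, set
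\[
G_\mu(z)=\int_{\RR}\frac{d\mu(t)}{z-t},\quad F_\mu(z)=\frac1{G_\mu(z)},\quad
p_\mu(x)=\limsup_{y\downarrow0}\frac{-\Im G_\mu(x+iy)}{\pi}.
\]
By Stieltjes inversion, $p_\mu$ is a version of the density of the absolutely continuous part of $\mu$. It is the continuous version on any open interval where $\mu$ has a continuous density.

The map $F_\mu:\HH\to\HH$ satisfies $F_\mu(z)/z\to1$ as $z\to\infty$ in each Stolz angle
\[
\Gamma_{\alpha,\beta}=\{x+iy:y\ge\max\{\beta,\alpha|x|\}\},\quad\alpha,\beta>0.
\]
For large $\beta$ it has an inverse $H_\mu(w)=w+\varphi_\mu(w)$ on $\Gamma_{\alpha,\beta}$. The \emph{Voiculescu transform} $\varphi_\mu$ satisfies $\Im\varphi_\mu\le0$ and $\varphi_{\mu_1\boxplus\mu_2}=\varphi_{\mu_1}+\varphi_{\mu_2}$. As in \cite{BHWZ}, we say that $\varphi_\mu$ is \emph{defined} on a larger Stolz angle if it has an analytic continuation there that still satisfies $\Im\varphi_\mu\le0$, and we extend $H_\mu$ accordingly. We use two basic facts from \cite[Section 5]{BVunbdd}.
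\begin{enumerate}
\item[(A)] If $\nu$ is $\boxplus$-infinitely divisible, then $\varphi_\nu$ is defined on all of $\HH$, and hence $H_\nu(F_\nu(z))=z$ for every $z\in\HH$.
\item[(B)] If $\nu_n\to\nu$ weakly, then $F_{\nu_n}\to F_\nu$ locally uniformly on $\HH$. Moreover, there is a Stolz angle $\Gamma$, independent of $n$, on which $\varphi_{\nu_n}\to\varphi_\nu$ and $H_{\nu_n}(F_{\nu_n}(z))=z$.
\end{enumerate}
The common angle in (B) exists because tightness makes the limit $F_{\nu_n}(z)/z\to1$ uniform in $n$.

We call $w$ a \emph{cluster value} of a function $F$ at $x$ if $F(z_k)\to w$ for some sequence $z_k\to x$. The first lemma contains all we need to know about the limit law.

\begin{lem}\label{lem:cluster}
Let $\nu$ be $\boxplus$-infinitely divisible, and suppose that $0<p_\nu(x)<\infty$. Then $F_\nu$ has a cluster value $w\in\HH$ at $x$ such that $H_\nu(w)=x$ and $H_\nu'(w)\ne0$.
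\end{lem}

\begin{proof}
Put $a_y=F_\nu(x+iy)$. Along some sequence $y\downarrow0$ we have
\begin{equation}\label{eq:ratio}
\frac{\Im a_y}{|a_y|^2}\to\pi p_\nu(x)\in(0,\infty).
\end{equation}
These $a_y$ are bounded, so we may assume that they converge to a point $w$, and \eqref{eq:ratio} forces $w\in\HH\cup\{0\}$. Since $\nu$ is not a point mass, $\varphi_\nu$ is not a real constant. Thus, by (A), $T=x-\varphi_\nu$ maps $\HH$ into $\HH$ and
\begin{equation}\label{eq:T}
T(a_y)=a_y-iy,\quad y>0.
\end{equation}
The Schwarz--Pick inequality gives, for $y,t>0$,
\[
|T(a_y)-T(a_t)|^2\le|a_y-a_t|^2\,\frac{\Im T(a_y)}{\Im a_y}\,\frac{\Im T(a_t)}{\Im a_t}
\le|a_y-a_t|^2\Big(1-\frac{y}{\Im a_y}\Big).
\]
If $w=0$, we let $t\downarrow0$ along our sequence, as in the proof of Julia's lemma, and obtain $|a_y-iy|^2\le|a_y|^2(1-y/\Im a_y)$. Expanding the square yields $|a_y|^2/\Im a_y\le2\Im a_y$, and the right side tends to zero along the sequence, contrary to \eqref{eq:ratio}.

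Therefore $w\in\HH$, and \eqref{eq:T} gives $T(w)=w$, that is, $H_\nu(w)=x$. By \eqref{eq:T} again, $T$ is not the identity. The Schwarz lemma now shows that $T'(w)\ne1$, that is, $H_\nu'(w)\neq0$.
\end{proof}

The second lemma carries convergence across the boundary. When we say that $H_n\to H$ locally uniformly on $X$, we only require each compact subset of $X$ to lie in the domain of $H_n$ for large $n$. The case $X=\DD$ is used only in Section \ref{sec:T}.

\begin{lem}\label{lem:continuation}
Let $X=\HH$ or $X=\DD$. Suppose that $F_n\to F$ and $H_n\to H$ locally uniformly on $X$, where all functions are analytic and $F_n,F$ map $X$ into $X$. Suppose that $H_n(F_n(z))=z$ for large $n$ on a fixed nonempty open set $U\subset X$. Let $w\in X$ be a cluster value of $F$ at $x\in\partial X$ such that $H(w)=x$ and $H'(w)\ne0$.

Then there are open disks $D$ centered at $x$ and $B$ centered at $w$, with $\overline B\subset X$, such that $F$ and, for large $n$, $F_n$ extend from $D\cap X$ to analytic maps $g,g_n:D\to B$. Moreover, $g_n\to g$ uniformly on $D$.
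\end{lem}

\begin{proof}
Choose $B$ so that $\overline B\subset X$ and the simple zero $w$ is the only zero of $H-x$ in $\overline B$. Let $3r=\min_{\partial B}|H-x|$ and $D=\{z:|z-x|<r\}$. For large $n$ we have $|H_n-H|<r$ on $\partial B$. By Rouch\'e's theorem, $H_n$ then takes each value $z\in D$ exactly once in $B$, namely at
\[
g_n(z)=\frac1{2\pi i}\int_{\partial B}\frac{\zeta H_n'(\zeta)}{H_n(\zeta)-z}\,d\zeta .
\]
Define $g$ from $H$ in the same way. The denominators have modulus at least $r$, so $g_n$ and $g$ are analytic and $g_n\to g$ uniformly on $D$. It remains to show that $g_n=F_n$ on $D\cap X$ for large $n$; the equality $g=F$ follows in the limit.

Since $w$ is a cluster value, the open set $\{z\in D\cap X:F(z)\in B\}$ is not empty. Fix a closed disk $K$ in this set, and an open disk $V\supset K$ that meets $U$ and satisfies $\overline V\subset X$. Because $F_n\to F$ uniformly on $\overline V$, for large $n$ we have $F_n(K)\subset B$, and $F_n(V)$ lies in the domain of $H_n$. The identity $H_n(F_n(z))=z$ then extends from $U\cap V$ to $V$. Thus, for $z\in K$, the point $F_n(z)$ is a preimage of $z$ under $H_n$ that lies in $B$, and so it equals $g_n(z)$. As $D\cap X$ is connected, $F_n=g_n$ on all of $D\cap X$.
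\end{proof}

We can now prove the theorem of \cite{BHWZ}.

\begin{thm}\label{thm:main}
Let $\nu_n$ be probability measures on $\RR$ converging weakly to a $\boxplus$-infinitely divisible measure $\nu$. Assume that, for all $\alpha,\beta>0$, $\varphi_{\nu_n}$ is defined on $\Gamma_{\alpha,\beta}$ when $n$ is large. Let $J$ be a compact interval on which $\nu$ has positive density, that is, $0<p_\nu(x)<\infty$ for $x\in J$. Then $\nu$ and, for large $n$, $\nu_n$ are absolutely continuous with real-analytic densities on a neighborhood of $J$, and
\[
p_{\nu_n}^{(k)}\to p_\nu^{(k)}\quad\text{uniformly on }J,\quad k=0,1,2,\dots.
\]
\end{thm}

\begin{proof}
On any Stolz angle containing the angle $\Gamma$ of (B), the functions $1/(i-\varphi_{\nu_n})$ are analytic and bounded by $1$ for large $n$, and they converge on $\Gamma$ to $1/(i-\varphi_\nu)$. By Vitali's theorem, $H_{\nu_n}\to H_\nu$ locally uniformly on $\HH$.

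Fix $x\in J$. By (B) and Lemma \ref{lem:cluster}, we may apply Lemma \ref{lem:continuation} to $F_{\nu_n}$ and $H_{\nu_n}$, with $U$ the interior of $\Gamma$. Since $0\notin\overline B$, the functions $1/g_n$ and $1/g$ continue $G_{\nu_n}$ and $G_\nu$ analytically to $D$, and $1/g_n\to1/g$ uniformly on $D$. By Stieltjes inversion, $\nu_n$ and $\nu$ are absolutely continuous on $D\cap\RR$, with the real-analytic densities $-\pi^{-1}\Im(1/g_n)$ and $-\pi^{-1}\Im(1/g)$. By the Cauchy estimates, derivatives of every order converge uniformly on the concentric disk of half the radius. Finitely many of these smaller disks cover $J$.
\end{proof}

\begin{rem}
The hypothesis on $J$ in \cite{BHWZ} is that $\nu$ is absolutely continuous and $d\nu/dx>0$ near $J$. The density there is the finite boundary value of $-\pi^{-1}\Im G_\nu$ at each point, so that hypothesis implies ours. It cannot be understood in the almost everywhere sense. Indeed, if $c\in\RR$ and $\varphi_\nu(w)=(w-c)/((w-c)^2-1)$, then $H_\nu-c$ has a triple zero at $c$. The density near $c$ is comparable to $|x-c|^{1/3}$ if $c\ne0$, and to $|x|^{-1/3}$ if $c=0$. In both cases the conclusion fails at $c$, even for $\nu_n=\nu$.
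\end{rem}

An array $\{\mu_{n,j}:n\ge1,\ 1\le j\le k_n\}$ of probability measures on $\RR$ is \emph{infinitesimal} if $\min_j\mu_{n,j}(W)\to1$ for every neighborhood $W$ of $0$. Bercovici and Pata \cite{BP} showed that, on any given Stolz angle, all the transforms $\varphi_{\mu_{n,j}}$ of such an array are defined when $n$ is large. They also showed that weak limits of the row convolutions are $\boxplus$-infinitely divisible. Adding the transforms in each row, we obtain the following consequence.

\begin{cor}
Let $\{\mu_{n,j}\}$ be an infinitesimal array such that $\nu_n=\mu_{n,1}\boxplus\cdots\boxplus\mu_{n,k_n}$ converges weakly to $\nu$. Then the conclusion of Theorem \ref{thm:main} holds on every compact interval on which $\nu$ has positive density.
\end{cor}

\section{Multiplicative convolution on the half-line}\label{sec:R}

For a probability measure $\mu\ne\delta_0$ on $\RR_+=[0,\infty)$ and $z\in S=\CC\setminus\RR_+$, set
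\begin{equation}\label{eq:eta}
\psi_\mu(z)=\int\frac{zt}{1-zt}\,d\mu(t),\quad\eta_\mu(z)=\frac{\psi_\mu(z)}{1+\psi_\mu(z)}.
\end{equation}
The following facts are in \cite{BVunbdd,BB}. The function $\eta_\mu$ maps $\HH$ into $\HH$, with $\arg\eta_\mu(z)\ge\arg z$, and it maps $(-\infty,0)$ increasingly onto an interval $(b_\mu,0)$. Write the inverse on this interval as $\Phi_\mu(w)=we^{u_\mu(w)}$, with $u_\mu$ real. Then $u_{\mu_1\boxtimes\mu_2}=u_{\mu_1}+u_{\mu_2}$. If $\nu\ne\delta_0$ is $\boxtimes$-infinitely divisible, then $b_\nu=-\infty$ and
\begin{equation}\label{eq:LK}
u_\nu(w)=c+\int_{[0,\infty]}\frac{1+tw}{w-t}\,d\sigma(t),\quad w\in S,
\end{equation}
for some $c\in\RR$ and some finite positive measure $\sigma$.

For $0<\rho<1$ and $0<\delta<\pi$, let $\Omega_{\rho,\delta}=\{re^{i\theta}:\rho<r<1/\rho,\ \delta<\theta<2\pi-\delta\}$. We say that $u_\mu$ is \emph{defined} on $\Omega_{\rho,\delta}$ if $b_\mu\le-1/\rho$ and $u_\mu$ continues analytically to this set with $\Im u_\mu\le0$ on its upper half. In \cite{BHWZ}, an inequality is made part of the definition only in the additive case. We include it here and in Section \ref{sec:T} to secure the convergence $\Phi_{\nu_n}\to\Phi_\nu$, on which the sketches in \cite{BHWZ} also rely. It always holds for infinitesimal arrays. The monotonicity in $\theta$ used below is familiar from \cite{HZ}.

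\begin{thm}\label{thm:R}
Let $\nu_n$ be probability measures on $\RR_+$ converging weakly to a $\boxtimes$-infinitely divisible measure $\nu$. Assume that, for all $\rho$ and $\delta$, $u_{\nu_n}$ is defined on $\Omega_{\rho,\delta}$ when $n$ is large. Then the conclusion of Theorem \ref{thm:main} holds on every compact interval $J\subset(0,\infty)$ near which $\nu$ has a continuous, positive density.
\end{thm}

\begin{proof}
We abbreviate the subscript $\nu_n$ to $n$ and omit the subscript $\nu$. Weak convergence gives $\eta_n\to\eta$ locally uniformly on $S$. Inverting monotone functions, we see that $u_n\to u$ locally uniformly on $(-\infty,0)$. By the maximum principle and symmetry, a nonconstant $u_n$ is real only at the real points of $\Omega_{\rho,\delta}$. Hence, for large $n$, the $u_n$ omit a common real half-line on $\Omega_{\rho,\delta}$, and the Vitali--Montel theorem gives $\Phi_n\to\Phi$ locally uniformly on $S$. For large $n$, the identity $\Phi_n(\eta_n(z))=z$ extends from the real axis to the disk $|z+1|<1/2$. Let $U$ be the upper half of this disk.

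Fix $x$ with $1/x\in J$. The Poisson integral of $t\,d\nu(t)$ extends continuously to $1/x$, so
\begin{equation}\label{eq:ratioR}
\frac{\Im\eta(z)}{|1-\eta(z)|^2}=\Im\psi(z)\to\frac{\pi}{x}\,p_\nu\Big(\frac1x\Big)\in(0,\infty)\quad\text{as }z\to x,\ z\in\HH.
\end{equation}
Thus there are $z_k\to x$ in $\HH$ such that $a_k=\eta(z_k)\to w\in\HH\cup\{1\}$. Analytic continuation from the negative axis gives $\log a_k+u(a_k)=\log z_k$, with arguments in $(0,\pi)$. By \eqref{eq:LK},
\[
I(a):=-\frac{\Im u(a)}{\Im a}=\int_{[0,\infty]}\frac{1+t^2}{|a-t|^2}\,d\sigma(t),\quad a\in\HH.
\]
Hence $I(re^{i\theta})$ is nonincreasing in $\theta\in(0,\pi)$, and the Cauchy--Schwarz inequality gives $|u(a)-u(b)|^2\le|a-b|^2I(a)I(b)$.

Suppose that $w=1$. Then $u(a_k)\to\log x$ and $I(a_k)\le\arg a_k/\Im a_k\to1$. For $0<\theta<\pi$ it follows that $I(e^{i\theta})=\lim_kI(|a_k|e^{i\theta})\le1$, and then that $|u(e^{i\theta})-\log x|\le|e^{i\theta}-1|$. So $\Phi(e^{i\theta})$ has argument in $[\theta-\sin\theta,\theta]\subset(0,\pi)$ and tends to $x$ as $\theta\downarrow0$. The identity $\eta(\Phi(e^{i\theta}))=e^{i\theta}$, valid near $\theta=\pi$, therefore persists on $(0,\pi)$. This contradicts \eqref{eq:ratioR}, because $\sin\theta/|1-e^{i\theta}|^2\to\infty$.

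Therefore $w=re^{i\theta_0}\in\HH$ and $\log w+u(w)=\log x$, so $\Phi(w)=x$. In the formula
\[
\theta+\Im u(re^{i\theta})=\sin\theta\,\Big[\frac{\theta}{\sin\theta}-rI(re^{i\theta})\Big]
\]
for the argument of $\Phi(re^{i\theta})$, the bracket vanishes at $\theta_0$ and has a positive derivative. Hence $\Phi'(w)\ne0$, and Lemma \ref{lem:continuation} applies to $\eta_n$ and $\Phi_n$ on $\HH$. The Cauchy transform of $\nu_n$ at $1/z$ equals $z/(1-\eta_n(z))$, and $1\notin\overline B$. Stieltjes inversion and the Cauchy estimates now finish the proof as before.
\end{proof}

For products, infinitesimal arrays are defined with neighborhoods of $1$ in place of $0$. For such an array, $\eta_{\mu_{n,j}}(z)\to z$ locally uniformly on $S$, uniformly in $j$. By Rouch\'e's theorem, these functions have inverses $\Omega_{\rho,\delta}\to S$ for large $n$ (compare \cite{BBHincin}), and the inequality $\arg\eta_{\mu_{n,j}}(z)\ge\arg z$ gives the required sign of $\Im u_{\mu_{n,j}}$. Summing over $j$ yields the next statement.

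\begin{cor}
The conclusion of Theorem \ref{thm:R} holds whenever $\nu_n=\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ comes from an infinitesimal array on $\RR_+$ and converges weakly to a $\boxtimes$-infinitely divisible measure.
\end{cor}

\section{Multiplicative convolution on the circle}\label{sec:T}

For a probability measure $\mu$ on $\TT=\partial\DD$, the formulas \eqref{eq:eta} define a map $\eta_\mu:\DD\to\DD$ with $\eta_\mu(0)=0$, and
\begin{equation}\label{eq:poisson}
\Re\frac{1+\eta_\mu(z)}{1-\eta_\mu(z)}=\frac{1-|\eta_\mu(z)|^2}{|1-\eta_\mu(z)|^2}
\end{equation}
is the Poisson integral of $\mu$ at $\bar z$. If $\mu$ has a nonzero first moment, then $\eta_\mu$ has an inverse $\Phi_\mu(w)=w\Sigma_\mu(w)$ near $0$, and $|\Sigma_\mu|\ge1$ by the Schwarz lemma. We say that $\Sigma_\mu$ is \emph{defined} on $\rho\DD$ if it continues analytically to this disk with $|\Sigma_\mu|\ge1$. For such measures, $\Sigma_{\mu_1\boxtimes\mu_2}=\Sigma_{\mu_1}\Sigma_{\mu_2}$, and $\Sigma_\mu$ is defined on $\DD$ when $\mu$ is $\boxtimes$-infinitely divisible \cite{BVLevy}.

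\begin{thm}\label{thm:T}
Let $\nu_n$ be probability measures on $\TT$ converging weakly to a $\boxtimes$-infinitely divisible measure $\nu$ with nonzero first moment. Assume that, for every $\rho<1$, $\Sigma_{\nu_n}$ is defined on $\rho\DD$ when $n$ is large. Then the conclusion of Theorem \ref{thm:main}, with densities taken relative to arclength, holds on every compact arc $J$ near which $\nu$ has a continuous, positive density.
\end{thm}

\begin{proof}
We abbreviate subscripts as before. Since $\eta_n\to\eta$ locally uniformly on $\DD$, the local inverses converge near $0$. Vitali's theorem, applied to $1/\Sigma_n$, gives $\Phi_n\to\Phi$ locally uniformly on $\DD$. Since $|\eta_n(z)|\le|z|$, the identity $\Phi_n(\eta_n(z))=z$ holds on $U=\frac12\DD$ for large $n$.

Fix $x$ with $\bar x\in J$, and put $a_r=\eta(rx)$. By \eqref{eq:poisson}, the ratio $(1-|a_r|^2)/|1-a_r|^2$ has a finite positive limit as $r\uparrow1$. Thus $a_r\to w\in\DD\cup\{1\}$ along some sequence. As $\nu$ is not a point mass, $T=x/\Sigma$ maps $\DD$ into $\DD$, and $T(a_r)=a_r/r$. Since $|T(a_s)|\ge|a_s|$, the Schwarz--Pick inequality gives
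\[
|T(a_r)-T(a_s)|^2(1-|a_r|^2)\le|a_r-a_s|^2(1-|T(a_r)|^2).
\]
If $w=1$, we let $s\uparrow1$ along our sequence and use $|a-r|^2=r|1-a|^2+(1-r)(|a|^2-r)$ to obtain
\[
(r+|a_r|^2)\,|1-a_r|^2\le(r-|a_r|^2)(1-|a_r|^2).
\]
Since $r-|a_r|^2\to0$ along the sequence, the ratio above is unbounded, a contradiction.

Therefore $w\in\DD$, $T(w)=w$, and $\Phi(w)=x$. Differentiating $\Phi(z)T(z)=xz$ gives $w\Phi'(w)=x(1-T'(w))$. This is nonzero by the Schwarz lemma, because $T(0)\ne0$ and so $T$ is not the identity. Now Lemma \ref{lem:continuation} applies to $\eta_n$ and $\Phi_n$ on $\DD$. Since $1\notin\overline B$, the functions $(1+g_n)/(1-g_n)$ are analytic and converge uniformly on $D$. The theorem follows from \eqref{eq:poisson}, the Cauchy estimates, and the compactness of $J$.
\end{proof}

For an infinitesimal array on $\TT$, we have $\eta_{\mu_{n,j}}(z)\to z$ locally uniformly on $\DD$, uniformly in $j$. For large $n$ these functions therefore have inverses $\rho\DD\to\DD$, and $|\Sigma_{\mu_{n,j}}|\ge1$ on $\rho\DD$. Multiplying over $j$ gives the last statement.

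\begin{cor}
The conclusion of Theorem \ref{thm:T} holds whenever $\nu_n=\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ comes from an infinitesimal array on $\TT$ and converges weakly to a $\boxtimes$-infinitely divisible measure with nonzero first moment.
\end{cor}

\end{document}
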